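\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Isotropy groups that force simplicity]{Isotropy groups that force simplicity of reduced groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a minimal Hausdorff \'etale groupoid whose reduced C*-algebra is not simple, although the isotropy group at almost every point is C*-simple. This answers a question of Boldrini and shows that Ozawa's criterion for simplicity of crossed products does not extend to groupoids. We also characterize the countable groups that force simplicity whenever they occur as an interior isotropy group. Finally, we prove that a single C*-simple isotropy group does suffice if it is linear in characteristic zero, and we show that this fails in positive characteristic.
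\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be an \'etale groupoid with unit space $X$. Throughout this paper, groupoids are second countable, locally compact, Hausdorff and \'etale, and have compact unit space. The reduced C*-algebra $\ca_\lambda(\G)$ generalizes both the reduced C*-algebra of a countable group and the reduced crossed product of a flow. A basic problem is to decide from $\G$ when it is simple.

For this, $\G$ must be minimal, meaning that every orbit is dense in $X$. Renault \cite{Ren1980} showed that minimality is sufficient if some isotropy group $\G_x^x$ is trivial. For amenable groupoids the converse also holds \cite{BCFS2014}. The converse fails in general, since many non-trivial groups are \emph{C*-simple}, that is, have a simple reduced C*-algebra. Kennedy \cite{Ken2020} characterized these groups by the absence of amenable confined subgroups, and Kennedy, Kim, Li, Raum and Ursu \cite{KKLRU2021} extended his characterization to groupoids.

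For a minimal action of a countable group there is a criterion that is much easier to apply. Ozawa \cite[Theorem 14]{Oza2014} proved that one C*-simple stabilizer makes the reduced crossed product simple. Following work of Hartman and Kalantar \cite{HK2026}, the converse was proved by Bray and Kennedy \cite{BK2026}, and independently by Boldrini. In fact, simplicity implies that a generic stabilizer is C*-simple.

Boldrini \cite{Bol2026} then showed that for a minimal groupoid $\G$, simplicity of $\ca_\lambda(\G)$ is equivalent to C*-simplicity of a generic isotropy group. The analogue of Ozawa's theorem was left open there.

\begin{question*}[Boldrini]
Let $\G$ be a minimal groupoid, and suppose that $\G_x^x$ is C*-simple for some $x \in X$. Must $\ca_\lambda(\G)$ be simple?
\end{question*}

The best result in this direction is due to Christensen and Neshveyev. They attach to each isotropy group a possibly exotic C*-completion, and the answer is affirmative if this completion is the reduced one at $x$ \cite[Corollary 4.4]{CN2024}. This covers groupoids of partial actions \cite[Corollary 4.15]{CN2022}. Boldrini \cite{Bol2026} gave a minimal groupoid in which the completion is exotic at some point, but that example does not decide the question.

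We show that the answer is negative, even if almost every isotropy group is C*-simple. Local embeddings are defined in Section~\ref{sec:witnesses}.

\begin{thmintro}\label{thm:A}
Let $\Gamma$ be a non-trivial countable group that is locally embeddable into its own finite subgroups. There is a minimal groupoid $\G$, whose unit space is a Cantor set with a unique invariant probability measure $\mu$, such that:
\begin{enumerate}
\item $\G_x^x \cong \Gamma$ for $\mu$-almost every $x$;
\item $\G_x^x$ is locally finite for a comeager set of $x$;
\item $\ca_\lambda(\G)$ is not simple.
\end{enumerate}
The group $\Gamma$ can be chosen to be C*-simple. For instance, it can be $\mathrm{SL}_2(\overline{\bF}_2(t))$ or a finitely generated C*-simple group.
\end{thmintro}

It remains to ask which groups do force simplicity. Let $\I$ be the interior of the isotropy of $\G$. The \emph{interior isotropy group} $\I_x = \I \cap \G_x^x$ is normal in $\G_x^x$, and the two groups agree for generic $x$. The obstruction is what we call a \emph{persistent family of witnesses} (Definition~\ref{defn:persistent}). It is a version of an amenable confined subgroup that is only required to appear after local embeddings of the group into itself.

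\begin{thmintro}\label{thm:B}
For a countable group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\ca_\lambda(\G)$ is simple for every minimal groupoid $\G$ having a point $x$ with $\I_x \cong \Gamma$;
\item $\Gamma$ has no persistent family of witnesses.
\end{enumerate}
\end{thmintro}

For many familiar groups the answer to Boldrini's question turns out to be affirmative. The next result makes no assumption on the rest of the groupoid or on exotic completions. By Theorem~\ref{thm:A}, the restriction on the characteristic cannot be dropped.

\begin{thmintro}\label{thm:C}
Let $\G$ be a minimal groupoid. If some isotropy group $\G_x^x$ is C*-simple and linear over a field of characteristic zero, then $\ca_\lambda(\G)$ is simple.
\end{thmintro}

Our method comes from Bray and Kennedy \cite{BK2026}. They record the failure of C*-simplicity by a finite confinement witness, show that admitting a given witness is a closed condition on the subgroups of a fixed group, and use the Baire category theorem to find one witness that serves many subgroups at once. In a groupoid there is no ambient group and the condition need not be closed. We express it instead as a countable intersection of open conditions. Each open condition can be carried to a prescribed orbit, which produces a persistent family. Conversely, a persistent family lets us build a groupoid in which all of the open conditions are dense. The construction combines the groupoid of a UHF algebra \cite{Ren1980} with the idea, due to Higson, Lafforgue and Skandalis \cite{HLS2002}, of letting finite isotropy groups converge to a non-amenable one.

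Section~\ref{sec:witnesses} is purely group theoretic. It gives the finitary description of witnesses and introduces persistent families. Section~\ref{sec:groupoids} applies these notions to groupoids and contains the proofs of the three theorems.

\section{Confinement witnesses and local embeddings}\label{sec:witnesses}

Let $\Gamma$ be a countable group. Following \cite{BK2026}, a non-empty finite set $F \subseteq \Gamma \setminus \{e\}$ is a \emph{confinement witness} for a subgroup $A \leq \Gamma$ if $gAg^{-1} \cap F \neq \emptyset$ for every $g \in \Gamma$. The subgroup is \emph{confined} if it has a confinement witness. We will simply call $F$ a \emph{witness in $\Gamma$} if it is a confinement witness for some amenable subgroup. In this language, Kennedy's theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{Ken2020}}]\label{thm:kennedy}
A countable group is C*-simple if and only if it contains no witness.
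\end{thm}

The amenable subgroup can be eliminated from the definition by means of F{\o}lner sets.

\begin{defn}
Let $P \subseteq \Gamma$ be finite and let $\eps > 0$. A non-empty finite set $F \subseteq \Gamma \setminus \{e\}$ is a \emph{$(P,\eps)$-witness in $\Gamma$} if there is a non-empty finite set $E \subseteq \Gamma$ such that for every $g \in P$, some $f \in F$ satisfies
\[
|g^{-1}fgE \setminus E| < \eps |E|.
\]
\end{defn}

This condition becomes weaker when $P$ decreases or $\eps$ increases.

\begin{lem}\label{lem:finitary}
A non-empty finite set $F \subseteq \Gamma \setminus \{e\}$ is a witness in $\Gamma$ if and only if it is a $(P,\eps)$-witness for all finite $P \subseteq \Gamma$ and all $\eps > 0$.
\end{lem}

\begin{proof}
Suppose that $F$ is a confinement witness for an amenable subgroup $A$. For each $g \in P$, choose $f_g \in F$ with $g^{-1}f_g g \in A$. We can take $E$ to be a F{\o}lner set in $A$ for these finitely many elements.

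Conversely, let $P_n$ be finite sets increasing to $\Gamma$, and let $E_n$ show that $F$ is a $(P_n,1/n)$-witness. Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$ and set
\[
\ell(a) = \lim_{n \to \omega} \frac{|aE_n \setminus E_n|}{|E_n|}, \qquad a \in \Gamma.
\]
Since $\ell(a^{-1}) = \ell(a)$ and $\ell(ab) \leq \ell(a) + \ell(b)$, the set $A = \ell^{-1}(0)$ is a subgroup. The mean $S \mapsto \lim_{n \to \omega} |S \cap E_n|/|E_n|$ on $\Gamma$ is invariant under left translation by $A$. This action is free, so $A$ is amenable.

Now fix $g \in \Gamma$. For large $n$ there is $f_n \in F$ with $|g^{-1}f_n gE_n \setminus E_n| < |E_n|/n$. As $F$ is finite, $f_n$ equals a fixed $f \in F$ for $\omega$-almost every $n$. Then $g^{-1}fg \in A$, so $F$ is a confinement witness for $A$.
\end{proof}

Let $P \subseteq \Gamma$ be a finite set containing $e$, and let $\Lambda$ be a group. A \emph{local embedding} $\theta : P \to \Lambda$ is an injective map such that $\theta(ab) = \theta(a)\theta(b)$ whenever $a,b,ab \in P$ (see \cite{VG1997}). It satisfies $\theta(e) = e$, and $\theta(a^{-1}) = \theta(a)^{-1}$ whenever $a,a^{-1} \in P$. We say that $\Gamma$ is \emph{locally embeddable} into a class of groups if every such $P$ has a local embedding into a member of the class.

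\begin{lem}\label{lem:transport}
Let $F$ be a $(P,\eps)$-witness in $\Gamma$. There is a finite set $R \subseteq \Gamma$ containing $\{e\} \cup F \cup P$ such that for every local embedding $\theta : R \to \Lambda$, the set $\theta(F)$ is a $(\theta(P),\eps)$-witness in $\Lambda$.
\end{lem}

\begin{proof}
Let $E$ be as in the definition, and let $R$ consist of all products of four elements of $\{e\} \cup P \cup P^{-1} \cup F \cup E$. For $g \in P$ and $f \in F$,
\[
\theta(g^{-1}fgE) = \theta(g)^{-1}\theta(f)\theta(g)\theta(E).
\]
Since $\theta$ is injective on $R$, we have $e \notin \theta(F)$, and $\theta(E)$ satisfies the same inequalities as $E$.
\end{proof}

\begin{defn}\label{defn:persistent}
Let $\Sigma$ be a non-empty collection of non-empty finite subsets of $\Gamma \setminus \{e\}$. We call $\Sigma$ a \emph{persistent family of witnesses} if for every $F \in \Sigma$, every finite $P \subseteq \Gamma$ containing $\{e\} \cup F$ and every $\eps > 0$, there is a local embedding $\theta : P \to \Gamma$ such that:
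\begin{enumerate}
\item[(i)] $\theta(F') \in \Sigma$ for every $F' \in \Sigma$ with $F' \subseteq P$;
\item[(ii)] $\theta(F)$ is a $(\theta(P),\eps)$-witness in $\Gamma$.
\end{enumerate}
\end{defn}

If $F$ is a witness, then $\{F\}$ is persistent, since we can take $\theta$ to be the inclusion. So a group with no persistent family is C*-simple. The following examples show that the converse is false.

\begin{exam}\label{exam:groups}
Suppose that $\Gamma \neq \{e\}$ is locally embeddable into its own finite subgroups. Then the singletons in $\Gamma \setminus \{e\}$ form a persistent family. Indeed, any local embedding $\theta$ of $P$ into a finite subgroup $Q \leq \Gamma$ satisfies (i), and it satisfies (ii) with $E = Q$. Here are two C*-simple groups of this kind.

First, let $\Gamma = \mathrm{SL}_2(\overline{\bF}_2(t))$. This group is simple and contains non-abelian free subgroups. A linear group with trivial amenable radical is C*-simple \cite[Theorem 1.6]{BKKO2017}, so $\Gamma$ is C*-simple. Given $P$, choose $\alpha \in \overline{\bF}_2$ that is neither a pole of an entry of a matrix in $P$ nor a zero of a non-zero difference of two such entries. Evaluation at $t = \alpha$ is a local embedding of $P$. Its image lies in $\mathrm{SL}_2(\bF_q) \leq \Gamma$ for some finite field $\bF_q$.

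Second, let $\Gamma = H * \bZ$, where $H$ is the first Grigorchuk group. Then $\Gamma$ is finitely generated, and it is C*-simple by \cite{PS1979}. The group $H$ is residually a finite $2$-group and contains a copy of every finite $2$-group \cite[Chapter VIII]{Har2000}. The first of these properties passes to free products \cite{Gru1957}. Hence every finite subset of $\Gamma$ is mapped injectively by some homomorphism from $\Gamma$ to a finite subgroup of $H$.
\end{exam}

\section{Isotropy groups of minimal groupoids}\label{sec:groupoids}

Let $\G$ be a groupoid with unit space $X$, source map $s$ and range map $r$, and write $\G_x = s^{-1}(x)$. We will use the following theorem of Boldrini in the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}. It is not needed for Theorem~\ref{thm:A}.

\begin{thm}[{\cite[Theorem A]{Bol2026}}]\label{thm:boldrini}
Let $\G$ be a minimal groupoid. Then $\ca_\lambda(\G)$ is simple if and only if $\{x \in X : \G_x^x \text{ is C*-simple}\}$ is comeager in $X$.
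\end{thm}

Products of open bisections are open. Hence each $\I_x$ is a group, and $\gamma \I_x \gamma^{-1} = \I_{r(\gamma)}$ for $\gamma \in \G_x$. The isotropy is closed in $\G$, so the complement of $\I$ in it is closed and nowhere dense. Covering $\G$ by countably many open bisections, we see that
\[
X_0 = \{x \in X : \I_x = \G_x^x\}
\]
is comeager in $X$.

By a \emph{section} over an open set $U \subseteq X$ we mean a continuous map $a : U \to \I$ with $a(y) \in \I_y$ for all $y \in U$. Every element of $\I$ is a value of a section. Two sections that agree at a point agree near it, because $\G$ is \'etale. Two sections that differ at a point differ near it, because $\G$ is Hausdorff.

\begin{lem}\label{lem:sections}
Let $P \subseteq \I_x$ be a finite set containing the identity. There are an open neighborhood $V$ of $x$ and local embeddings $\theta_y : P \to \I_y$, $y \in V$, such that $y \mapsto \theta_y(g)$ is a section through $g$ for each $g \in P$. Moreover, for non-empty $F \subseteq P \setminus \{x\}$ and $\eps > 0$, the set
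\[
\{y \in V : \theta_y(F) \text{ is a } (\theta_y(P),\eps)\text{-witness in } \I_y\}
\]
is open.
\end{lem}

\begin{proof}
Choose a section through each $g \in P$. Being a local embedding amounts to finitely many equalities and inequalities between sections. These hold at $x$, and hence near $x$.

Now let $y$ belong to the displayed set, and let $R \subseteq \I_y$ be given by Lemma~\ref{lem:transport}. The first part of the proof provides local embeddings $\theta'_z : R \to \I_z$ for $z$ near $y$. For $g \in P$, the sections $z \mapsto \theta'_z(\theta_y(g))$ and $z \mapsto \theta_z(g)$ agree at $y$, and therefore near $y$. By the choice of $R$, every $z$ close to $y$ belongs to the displayed set.
\end{proof}

The next lemma is the form of the Baire category argument of \cite{BK2026} that we need. A related argument appears in \cite[Section 4]{Bol2026}.

\begin{lem}\label{lem:baire}
Let $\G$ be a minimal groupoid such that $\ca_\lambda(\G)$ is not simple. There are a non-empty open set $U \subseteq X$ and sections $f_1,\ldots,f_k$ over $U$, with values outside $X$, such that
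\[
W = \{y \in U : F_y \text{ is a witness in } \I_y\}
\]
is dense in $U$, where $F_y = \{f_1(y),\ldots,f_k(y)\}$.
\end{lem}

\begin{proof}
The set $\I \setminus X$ is open, so it is covered by the images of countably many sections with values outside $X$. To each non-empty finite family of these sections, associate the set of points $y$ in their common domain at which their values form a witness in $\I_y$.

By Theorem~\ref{thm:boldrini}, the set of $y \in X_0$ for which $\G_y^y = \I_y$ is not C*-simple is non-meager. By Theorem~\ref{thm:kennedy}, it is covered by the countably many sets just defined. So the closure of one of them has non-empty interior. Let $U$ be the intersection of this interior with the common domain of the corresponding sections.
\end{proof}

\begin{prop}\label{prop:persistent}
Let $\G$ be a minimal groupoid such that $\ca_\lambda(\G)$ is not simple. Then $\I_x$ has a persistent family of witnesses for every $x \in X$.
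\end{prop}

\begin{proof}
Let $U$, $F_y$ and $W$ be as in Lemma~\ref{lem:baire}, and define
\[
\Sigma = \{\gamma^{-1} F_{r(\gamma)} \gamma : \gamma \in \G_x,\ r(\gamma) \in U\}.
\]
This collection is non-empty by minimality. Fix $F \in \Sigma$, a finite set $P \subseteq \I_x$ containing $F$ and the identity, and $\eps > 0$. Let $V$ and $\theta_y$ be as in Lemma~\ref{lem:sections}.

Only finitely many $F' \in \Sigma$ are contained in $P$. For each of them, choose an arrow representing $F'$ as in the definition of $\Sigma$, and extend it to a continuous map $y \mapsto \gamma_{F'}(y) \in \G_y$ defined near $x$. Sections that agree at $x$ agree near $x$. So after shrinking $V$, we have $r(\gamma_{F'}(y)) \in U$ and
\begin{equation}\label{eq:family}
\theta_y(F') = \gamma_{F'}(y)^{-1} \, F_{r(\gamma_{F'}(y))} \, \gamma_{F'}(y)
\end{equation}
for all $y \in V$ and all of these $F'$.

The map $y \mapsto r(\gamma_F(y))$ is open, so it sends some $y \in V$ into $W$. For this $y$, equation \eqref{eq:family} shows that $\theta_y(F)$ is a witness in $\I_y$. By Lemmas~\ref{lem:finitary} and~\ref{lem:sections}, the set of $z \in V$ such that $\theta_z(F)$ is a $(\theta_z(P),\eps)$-witness in $\I_z$ is non-empty and open. By minimality, it contains $z = r(\delta)$ for some $\delta \in \G_x$.

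Define $\theta : P \to \I_x$ by $\theta(g) = \delta^{-1}\theta_z(g)\delta$. This is a local embedding, and it satisfies condition (ii) of Definition~\ref{defn:persistent}. By \eqref{eq:family}, $\theta(F')$ is the member of $\Sigma$ represented by the arrow $\gamma_{F'}(z)\delta$. So condition (i) also holds.
\end{proof}

We now go in the opposite direction and build a groupoid from local embeddings of a group into itself.

\begin{defn}
An \emph{approximation scheme} for a countable group $\Gamma$ consists, for each $n \geq 1$, of a finite symmetric set $P_n \subseteq \Gamma$ containing $e$, a finite set $I_n$ with $|I_n| \geq 2$, and local embeddings $\theta_{n,i} : P_n \to \Gamma$ for $i \in I_n$, such that:
\begin{enumerate}
\item[(a)] $\theta_{n,i}(P_n)\,\theta_{n,i}(P_n) \subseteq P_{n+1}$ for all $i \in I_n$;
\item[(b)] $\theta_{n,i}$ is the inclusion for all but at most $2^{-n}|I_n|$ indices $i$;
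\item[(c)] $\bigcup_n P_n = \Gamma$.
\end{enumerate}
\end{defn}

In particular, $\theta_{n,i}(P_n) \subseteq P_{n+1}$ and $P_n \subseteq P_{n+1}$. Given a scheme, let $X$ be the Cantor set $\prod_n I_n$. For $y \in X$, let
\[
\Gamma_y \subseteq \prod_n \Gamma \Big/ \bigoplus_n \Gamma
\]
consist of the classes of sequences $(a_n)$ such that $a_n \in P_n$ and $a_{n+1} = \theta_{n,y_n}(a_n)$ for all large $n$. If $(a_n)$ and $(b_n)$ are two such sequences, then $a_nb_n \in P_n$ for large $n$ by (a), and hence $\theta_{n,y_n}(a_nb_n) = a_{n+1}b_{n+1}$. Inverses are handled by the symmetry of $P_n$. Thus $\Gamma_y$ is a subgroup.

For $p \in P_n$, let $\iota_{n,y}(p) \in \Gamma_y$ be the class of the sequence determined by $a_n = p$ and $a_{m+1} = \theta_{m,y_m}(a_m)$ for $m \geq n$. Then $\iota_{n,y} : P_n \to \Gamma_y$ is a local embedding that depends only on the tail $(y_m)_{m \geq n}$, and
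\begin{equation}\label{eq:iota}
\iota_{n,y} = \iota_{n+1,y} \circ \theta_{n,y_n}.
\end{equation}
The sets $\iota_{n,y}(P_n)$ increase with $n$, and their union is $\Gamma_y$.

Write $y \sim z$ if $y_n = z_n$ for all large $n$. In this case $\Gamma_y = \Gamma_z$, so
\[
\G = \{(y,a,z) : y \sim z,\ a \in \Gamma_y\}
\]
is a groupoid in the algebraic sense, with product $(y,a,z)(z,b,w) = (y,ab,w)$. We identify $y \in X$ with the unit $(y,e,y)$. For words $u,v \in I_1 \times \cdots \times I_{n-1}$ and $p \in P_n$, define the \emph{basic set of level $n$}
\[
Z(u,p,v) = \Big\{(ut,\iota_{n,ut}(p),vt) : t \in \prod_{m \geq n} I_m\Big\}.
\]

\begin{lem}\label{lem:construction}
The basic sets form a basis for a topology making $\G$ a minimal, second countable, locally compact, Hausdorff, \'etale groupoid with unit space $X$. Its isotropy is open, and $\I_y = \G_y^y \cong \Gamma_y$ for all $y \in X$. There is a unique invariant probability measure $\mu$ on $X$, and $\Gamma_y \cong \Gamma$ for $\mu$-almost every $y$.
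\end{lem}

\begin{proof}
Distinct basic sets of the same level are disjoint, since the maps $\iota_{n,y}$ are injective. By \eqref{eq:iota},
\[
Z(u,p,v) = \bigsqcup_{i \in I_n} Z(ui,\theta_{n,i}(p),vi).
\]
Every arrow lies in a basic set of level $n$ for all large $n$. So the basic sets form a countable basis for a topology, and those contained in $Z(u,p,v)$ correspond under $s$ to the cylinders contained in the cylinder of $v$. Hence $s$ maps $Z(u,p,v)$ homeomorphically onto that cylinder, and similarly for $r$. In particular, the basic sets are compact.

Two distinct arrows lie in distinct basic sets of level $n$ for large $n$. This is clear if their sources differ, and otherwise it follows from the injectivity of $s$ on basic sets. Therefore $\G$ is Hausdorff.

We have $Z(u,p,v)^{-1} = Z(v,p^{-1},u)$, and
\[
Z(u,p,v)Z(v,q,w) = Z(u,pq,w) \quad \text{if } pq \in P_n.
\]
By (a), every composable pair of arrows belongs to a pair of basic sets of this form at every sufficiently large level. So the groupoid operations are continuous, and $\G$ is \'etale. The orbits are the classes of $\sim$, which are dense. The isotropy is the union of the open sets $Z(u,p,u)$.

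An invariant probability measure gives equal mass to cylinders of equal length, so it must be the product $\mu$ of the uniform measures. Conversely, $\mu$ is preserved by every basic set, and hence is invariant. By (b) and the Borel--Cantelli lemma, for $\mu$-almost every $y$ the map $\theta_{n,y_n}$ is the inclusion for all large $n$. For such $y$, condition (c) shows that $\Gamma_y$ is the group of classes of constant sequences, which is isomorphic to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Enumerate $\Gamma$, and choose a finite symmetric set $P_1$ that properly contains $\{e\}$. Given $P_n$, put $I_n = \{0,\ldots,2^n-1\}$. Let $\theta_{n,0}$ be a local embedding of $P_n$ into a finite subgroup $Q_n \leq \Gamma$, and let the other $\theta_{n,i}$ be inclusions. Choose a finite symmetric set $P_{n+1}$ containing $P_nP_n$, $Q_n$ and the $n$-th element of $\Gamma$. This defines an approximation scheme. Let $\G$ be its groupoid. Then (1) holds by Lemma~\ref{lem:construction}.

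The points $y$ with $y_n = 0$ for infinitely many $n$ form a dense $G_\delta$ in $X$. Fix such a point. Whenever $y_n = 0$, the set $\iota_{n+1,y}(Q_n)$ is a finite subgroup of $\Gamma_y$, and it contains $\iota_{n,y}(P_n)$ by \eqref{eq:iota}. Hence $\Gamma_y$ is locally finite, which proves (2).

Let $O$ be the orbit of $y$, and identify $\G_y$ with $O \times \Gamma_y$. The regular representation $\lambda_y$ of $\mathrm{C}_c(\G)$ on $\ell^2(O) \otimes \ell^2(\Gamma_y)$ and the orbit representation $\pi$ on $\ell^2(O)$ are given by
\begin{align*}
\lambda_y(h)(\delta_z \otimes \delta_a) &= \sum_{(w,b,z) \in \G_z} h(w,b,z)\, \delta_w \otimes \delta_{ba}, \\
\pi(h)\delta_z &= \sum_{(w,b,z) \in \G_z} h(w,b,z)\, \delta_w.
\end{align*}
Fix $h \in \mathrm{C}_c(\G)$ and a finitely supported vector $\xi \in \ell^2(O)$. As $z$ ranges over the support of $\xi$, only finitely many elements $b$ contribute to these sums. They lie in a finite subgroup $Q \leq \Gamma_y$. If $\eta \in \ell^2(\Gamma_y)$ is the normalized indicator function of $Q$, then
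\[
\lambda_y(h)(\xi \otimes \eta) = \pi(h)\xi \otimes \eta.
\]
Thus $\|\pi(h)\| \leq \|\lambda_y(h)\|$, and $\pi$ extends to a unital representation of $\ca_\lambda(\G)$. For $p \in P_1 \setminus \{e\}$, its kernel contains the non-zero element $1_{Z(\emptyset,p,\emptyset)} - 1_X$. This proves (3). The last assertion of the theorem follows from Example~\ref{exam:groups}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition~\ref{prop:persistent} shows that (2) implies (1). For the converse, suppose that $\Gamma$ has a persistent family of witnesses $\Sigma$. Enumerate $\Gamma$, fix $F_1 \in \Sigma$, and choose a finite symmetric set $P_1$ containing $\{e\} \cup F_1$.

Given $P_n$, let $\Sigma_n = \{F \in \Sigma : F \subseteq P_n\}$. For each $F \in \Sigma_n$, let $\theta_{n,F}$ be the local embedding provided by Definition~\ref{defn:persistent} for $F$, $P_n$ and $\eps = 1/n$. Let $R_{n,F}$ be the finite set provided by Lemma~\ref{lem:transport} for the $(\theta_{n,F}(P_n),1/n)$-witness $\theta_{n,F}(F)$. Form $I_n$ by adding $2^n|\Sigma_n|$ new indices to $\Sigma_n$, and assign the inclusion to each new index. Finally, choose a finite symmetric set $P_{n+1}$ that satisfies (a) and contains every $R_{n,F}$ and the $n$-th element of $\Gamma$.

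Let $\G$ be the groupoid of this approximation scheme. By Lemma~\ref{lem:construction}, it is minimal and has a point $x$ with $\I_x = \G_x^x \cong \Gamma$. It remains to show that $\ca_\lambda(\G)$ is not simple.

For $y \in X$, define $F_1(y) = F_1$ and $F_{n+1}(y) = \theta_{n,y_n}(F_n(y))$. By condition (i) of Definition~\ref{defn:persistent} and induction, $F_n(y) \in \Sigma_n \subseteq I_n$ for every $n$. Since $F_n(y)$ depends only on $y_1,\ldots,y_{n-1}$, the set $\{y : y_n = F_n(y)\}$ is clopen and meets every cylinder of length less than $n$. Therefore
\[
Y = \{y \in X : y_n = F_n(y) \text{ for infinitely many } n\}
\]
is a dense $G_\delta$.

Let $y \in Y$, and let $n$ satisfy $y_n = F_n(y) =: F$. By \eqref{eq:iota},
\[
\iota_{n+1,y}(\theta_{n,F}(F)) = \iota_{1,y}(F_1), \qquad \iota_{n+1,y}(\theta_{n,F}(P_n)) = \iota_{n,y}(P_n).
\]
The local embedding $\iota_{n+1,y}$ is defined on $R_{n,F}$, so $\iota_{1,y}(F_1)$ is a $(\iota_{n,y}(P_n),1/n)$-witness in $\Gamma_y$. This holds for infinitely many $n$, and the sets $\iota_{n,y}(P_n)$ increase to $\Gamma_y$. By Lemma~\ref{lem:finitary}, $\iota_{1,y}(F_1)$ is a witness in $\Gamma_y$.

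By Theorem~\ref{thm:kennedy}, no point of the comeager set $Y$ has C*-simple isotropy. Theorem~\ref{thm:boldrini} now shows that $\ca_\lambda(\G)$ is not simple.
\end{proof}

\begin{rem}
Consider the analogue of condition (1) in Theorem~\ref{thm:B} with $\G_x^x$ in place of $\I_x$. The groupoids constructed above have open isotropy, so this condition implies that $\Gamma$ has no persistent family. Conversely, by Proposition~\ref{prop:persistent}, it holds if no normal subgroup of $\Gamma$ has a persistent family. For simple groups this gives a characterization. We do not determine the exact condition for full isotropy groups in general.
\end{rem}

To prove Theorem~\ref{thm:C}, we pass to a limit of amenable subgroups, as in the proof of closedness of witness sets in \cite{BK2026}. In a groupoid the limit need not be amenable, but minimality restricts the groups that can approximate it.

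\begin{prop}\label{prop:limit}
Let $\G$ be a minimal groupoid such that $\ca_\lambda(\G)$ is not simple, and let $x \in X$. There are a confined subgroup $A \leq \I_x$ and countable amenable groups $A_1, A_2, \ldots$ such that $A$ is locally embeddable into the class $\{A_n\}_n$, and each $A_n$ is locally embeddable into $\I_x$.
\end{prop}

\begin{proof}
Let $U$, $f_j$, $F_y$ and $W$ be as in Lemma~\ref{lem:baire}. Interior isotropy groups along an orbit are isomorphic, so by minimality we can assume that $x \in U$. Choose $y_n \in W$ converging to $x$, and amenable subgroups $A_n \leq \I_{y_n}$ with confinement witnesses $F_{y_n}$. Applying Lemma~\ref{lem:sections} at $y_n$, and using the density of the orbit of $x$, we see that $A_n$ is locally embeddable into $\I_x$.

For each $g \in \I_x$, fix a section $\tilde g$ through $g$. Let $\omega$ be a non-principal ultrafilter on $\mathbb{N}$, and put
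\[
A = \{g \in \I_x : \tilde g(y_n) \in A_n \text{ for } \omega\text{-almost every } n\}.
\]
This set does not depend on the choice of sections, so it is a subgroup. If $P \subseteq A$ is finite and contains the identity, then $g \mapsto \tilde g(y_n)$ is a local embedding of $P$ into $A_n$ for $\omega$-almost every $n$.

Finally, let $g \in \I_x$. There is an index $j$ such that
\[
\tilde g(y_n)^{-1} f_j(y_n) \tilde g(y_n) \in A_n
\]
for $\omega$-almost every $n$. Hence $g^{-1}f_j(x)g \in A$, and $F_x$ is a confinement witness for $A$.
\end{proof}

We will use two classical facts about subgroups of $\mathrm{GL}_d(K)$, where $K$ is a field of characteristic zero. By the Tits alternative \cite[Theorem 1]{Tit1972}, such a subgroup is virtually solvable unless it contains a non-abelian free group. By results of Zassenhaus and Platonov \cite[Chapters 3 and 10]{Weh1973}, there is an integer $m$, depending only on $d$, such that every virtually solvable subgroup has a normal subgroup of index at most $m$ that is solvable of derived length at most $m$.

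It follows that every amenable subgroup of $\mathrm{GL}_d(K)$ satisfies a non-trivial law $w_d$ that depends only on $d$. To obtain $w_d$, replace each variable in the law defining solvability of derived length at most $m$ by its $m!$-th power.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\G_x^x$ is C*-simple and embeds in $\mathrm{GL}_d(k)$, where $k$ has characteristic zero. Normal subgroups of C*-simple groups are C*-simple \cite[Theorem 1.4]{BKKO2017}, so $\I_x$ is C*-simple. Assume that $\ca_\lambda(\G)$ is not simple, and let $A$ and $A_n$ be as in Proposition~\ref{prop:limit}.

Each $A_n$ is countable and locally embeddable into $\mathrm{GL}_d(k)$. An ultraproduct of local embeddings, defined on finite sets increasing to $A_n$, embeds $A_n$ in $\mathrm{GL}_d(K)$ for an ultrapower $K$ of $k$. Since $K$ has characteristic zero and $A_n$ is amenable, $A_n$ satisfies $w_d$.

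A violation of a law involves only finitely many products, so it is preserved by local embeddings of sufficiently large finite sets. Hence $A$ also satisfies $w_d$, and contains no non-abelian free group. By the Tits alternative, $A$ is amenable. It is also confined in the C*-simple group $\I_x$, contradicting Theorem~\ref{thm:kennedy}.
\end{proof}

For instance, a minimal groupoid with a non-abelian free isotropy group always has a simple reduced C*-algebra. Proposition~\ref{prop:limit} also applies to non-linear groups. We end with one that contains every finite group and nevertheless forces simplicity.

\begin{cor}
Let $\G$ be a minimal groupoid. If some isotropy group $\G_x^x$ is isomorphic to Thompson's group $V$, then $\ca_\lambda(\G)$ is simple.
\end{cor}

\begin{proof}
The group $V$ is finitely presented, simple and non-amenable \cite{CFP1996}. Suppose that $\ca_\lambda(\G)$ is not simple, and let $A \leq \I_x$ be as in Proposition~\ref{prop:limit}. The trivial group has no confined subgroup, so the normal subgroup $\I_x$ is all of $V$.

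By \cite[Theorem 1.1]{LBMB2023}, a confined subgroup of $V$ contains the commutator subgroup of the rigid stabilizer of a non-empty open subset of the Cantor set. The rigid stabilizer of a cylinder is isomorphic to $V$, so $A$ contains a copy of $V$. Hence $V$ is locally embeddable into amenable groups. Since $V$ is finitely presented, a local embedding of a sufficiently large finite set determines a non-trivial homomorphism from $V$ to an amenable group. This homomorphism is injective by simplicity, contradicting the non-amenability of $V$.
\end{proof}

\end{document}
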